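\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[capitalise]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ret}{Ret}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\mpl}{mpl}
\DeclareMathOperator{\AGL}{AGL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title[The maximal multipermutation level]{The maximal multipermutation level of a solution to the Yang--Baxter equation, with results on nil braces and the Dehornoy class}
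\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the largest multipermutation level of a set-theoretic solution to the Yang--Baxter equation of size $n\geq 3$ is $\lfloor n/2\rfloor+1$, and that the smallest square-free involutive solution of level $m\geq 4$ has exactly $2m-2$ elements. This settles a question of Gateva-Ivanova and Cameron, for which earlier constructions had exponential size. A related construction gives, for every $k$, a finite non-zero brace with zero socle in which any $k$ elements generate an annihilator nilpotent subbrace. Hence a finite right nil, or even strongly nil, brace need not be right nilpotent, which answers two questions of Ced\'o, Smoktunowicz and Vendramin. Finally, we show that the largest Dehornoy class of an involutive solution of size $n$ is $\exp((1+o(1))\sqrt{n\log n})$, whereas the class of an indecomposable one is polynomially bounded.
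\end{abstract}

\maketitle

\section{Introduction}

The set-theoretic Yang--Baxter equation was put forward by Drinfel'd \cite{Dri92}. One of the first tools for studying its solutions was the retraction of Etingof, Schedler and Soloviev \cite{ESS99}. Solutions that shrink to a point after repeated retraction are called multipermutation solutions, and the number of steps needed is their multipermutation level. Among finite involutive solutions, they are those with a left orderable structure group \cite{BCV18}. In the language of Rump's braces \cite{Rum07}, they correspond to right nilpotency. Castelli and Trappeniers \cite{CT} made this correspondence exact: the level of the permutation skew brace equals the number of retractions after which the solution becomes trivial.

It has been less clear how the level relates to the size. Gateva-Ivanova and Cameron \cite{GIC12} introduced the minimal size $N_m$ of a square-free involutive solution of level $m$, proved that $N_m\leq 2^{m-1}+1$, and asked how $N_m$ depends on $m$. Vendramin \cite{Ven16} found a solution of size $6$ and level $4$, so their bound is not always attained. The estimate was then lowered by Lebed and Vendramin \cite{LV17} and by Castelli, Catino and Pinto \cite{CCP20}. All the upper bounds that we know of are exponential in $m$.

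Two other problems about the permutation brace are of a similar kind. Smoktunowicz \cite{Smo18} proved that finite left nil braces are left nilpotent. Ced\'o, Smoktunowicz and Vendramin \cite{CSV19} asked whether finite right nil skew braces are right nilpotent, and whether finite strongly nil skew braces are strongly nilpotent; both questions are on the problem list \cite{Ven19}. A positive answer would allow the multipermutation property to be tested on single elements. Next, Dehornoy \cite{Deh15} attached to each finite involutive solution an integer, its class, which governs the Coxeter-like quotient of the structure group. Lebed, Ram\'irez and Vendramin \cite{LRV24} identified it with the additive exponent of the permutation brace. Feingesicht \cite{Fei24} conjectured that the maximal class in size $n$ is the largest product of the parts of a partition of $n$ into distinct parts, and that the class of an indecomposable solution is at most its size.

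We therefore consider the following three questions.
\begin{enumerate}
    \item How large can the multipermutation level of a solution of size $n$ be?
    \item Can the multipermutation property of a finite brace be detected on subbraces with few generators?
    \item How large can the Dehornoy class of a solution of size $n$ be?
\end{enumerate}
The notation is fixed in \cref{sec: preliminaries}. In \cref{sec: upper bound} we bound the level of any finite multipermutation solution, involutive or not, in terms of the sizes of its orbits. In \cref{sec: maximal level} we construct solutions that attain the bound. This gives our main result, \cref{thm: main}: the largest level in size $n\geq 3$ is $\lfloor n/2\rfloor+1$, and
\[
N_1=2,\qquad N_2=3,\qquad N_3=5,\qquad N_m=2m-2\quad\text{for all } m\geq 4 .
\]
We also answer the first question for indecomposable solutions. In \cref{sec: nil} we answer the second question negatively, for every prime and every number of generators (\cref{thm: nil}). In particular, both questions from \cite{CSV19} have a negative answer, already for braces of order $p^5$. In \cref{sec: class} we answer the third question asymptotically (\cref{thm: class}). It follows that Feingesicht's general bound holds for all large $n$ but is attained for only finitely many $n$. For indecomposable solutions we obtain a polynomial bound; this falls short of the conjectured linear one, which we leave open.

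\section{Preliminaries}\label{sec: preliminaries}

A \emph{solution} is a nonempty set $X$ with a bijection $r\colon X^2\to X^2$, written $r(x,y)=(\sigma_x(y),\tau_y(x))$, such that all maps $\sigma_x,\tau_x$ are bijective and
\[
(r\times\id)(\id\times r)(r\times\id)=(\id\times r)(r\times\id)(\id\times r).
\]
It is \emph{involutive} if $r^2=\id$, \emph{square-free} if $r(x,x)=(x,x)$ for all $x$, and \emph{trivial} if $\sigma_x=\tau_x=\id$ for all $x$. Its \emph{orbits} are the orbits of the group generated by all $\sigma_x$ and $\tau_x$. It is \emph{indecomposable} if there is only one orbit.

The \emph{retraction} $\Ret(X,r)$ is the solution induced on the classes $[x]$ of the relation that identifies $x$ and $y$ when $\sigma_x=\sigma_y$ and $\tau_x=\tau_y$; see \cite{ESS99,CT}. Thus $\sigma_{[x]}([y])=[\sigma_x(y)]$ and $\tau_{[x]}([y])=[\tau_x(y)]$. We call $(X,r)$ a \emph{multipermutation solution} if some iterate $\Ret^m(X,r)$ has one element. The least such $m$ is the \emph{multipermutation level} $\mpl(X,r)$. Following \cite{CT}, we write $\mpl'(X,r)$ for the least $m$ such that $\Ret^m(X,r)$ is trivial.

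\begin{proposition}[{\cite[Section 3]{CT}}]\label{prop: CT}
Let $(X,r)$ be a multipermutation solution.
\begin{enumerate}
    \item $\mpl'(X,r)\leq\mpl(X,r)\leq\mpl'(X,r)+1$.
    \item If $(X,r)$ is indecomposable, then $\mpl(X,r)=\mpl'(X,r)$.
    \item If $(X,r)$ is square-free and $|X|>1$, then $\mpl(X,r)=\mpl'(X,r)+1$.
    \item The permutation skew brace $\G(X,r)$ has multipermutation level $\mpl'(X,r)$.
\end{enumerate}
\end{proposition}

A \emph{cycle set} is a set $X$ with an operation $\cdot$ whose left multiplications are bijective and which satisfies
\begin{equation}\label{eq: cycle set}
(x\cdot y)\cdot(x\cdot z)=(y\cdot x)\cdot(y\cdot z).
\end{equation}
By \cite{Rum05}, the rule $x\cdot y=\sigma_x^{-1}(y)$ is a bijection between finite involutive solutions and finite nonempty cycle sets, and we identify the two. A cycle set is square-free if and only if $x\cdot x=x$ for all $x$. Its orbits are those of the group generated by the $\sigma_x$, and $\sigma_x=\sigma_y$ implies $\tau_x=\tau_y$. Write $x\equiv_s y$ if $x$ and $y$ have the same image in $\Ret^s(X)$. Then $\equiv_0$ is equality, and
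\begin{equation}\label{eq: recursion}
x\equiv_{s+1}y\iff x\cdot z\equiv_s y\cdot z\text{ for all }z\in X.
\end{equation}
Moreover, $\Ret^s(X)$ is trivial if and only if $x\cdot z\equiv_s z$ for all $x,z\in X$.

A \emph{brace} is an abelian group $(A,+)$ with a map $\lambda\colon A\to\Aut(A,+)$ such that
\begin{equation}\label{eq: brace}
\lambda_{a+\lambda_a(b)}=\lambda_a\lambda_b\qquad\text{for all }a,b\in A.
\end{equation}
Then $a\circ b=a+\lambda_a(b)$ is a group operation. We put $a*b=\lambda_a(b)-b$ and $\Soc(A)=\ker\lambda$. Define $A^1=A^{(1)}=A$, $A^{j+1}=A*A^j$ and $A^{(j+1)}=A^{(j)}*A$, taking additive spans. The brace is \emph{left nilpotent} if some $A^j$ is zero, \emph{right nilpotent} if some $A^{(j)}$ is zero, and \emph{annihilator nilpotent} (or \emph{strongly nilpotent}) if both hold.

Every brace gives an involutive solution $(A,r_A)$ with $\sigma_a=\lambda_a$. This is a multipermutation solution exactly when $A$ is right nilpotent, and it equals its own retraction exactly when $\Soc(A)=0$. If $(A,\circ)$ is abelian, then $(A,+,*)$ is a commutative radical ring, which is nilpotent when $A$ is finite. We refer to \cite{Rum07,CJO14,CSV19} for these facts.

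For a finite involutive solution, the group $\G(X,r)$ generated by the $\sigma_x$ is solvable \cite{ESS99}. It is the multiplicative group of a brace, the \emph{permutation brace}, which is additively generated by the $\sigma_x$ and satisfies $\lambda_g(\sigma_x)=\sigma_{g(x)}$; see \cite{CJO14}.

Finally, $\Omega(n)$ is the number of prime factors of $n$, counted with multiplicity, and $[P]$ equals $1$ or $0$ according as a statement $P$ is true or false.

\section{An upper bound for the multipermutation level}\label{sec: upper bound}

A retraction can shrink an orbit, and it can merge different orbits. We show in this section that merging alone never leads to further identifications. The solutions considered here need not be involutive.

\begin{definition}
For a finite solution $(X,r)$ we put $w(X,r)=\sum_O\Omega(|O|)$, where $O$ runs through the orbits of $(X,r)$.
\end{definition}

\begin{lemma}\label{lem: weight drops}
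If $(X,r)$ is a non-trivial finite multipermutation solution, then $w(\Ret(X,r))<w(X,r)$.
\end{lemma}
\begin{proof}
The map $x\mapsto[x]$ is equivariant for the group generated by all $\sigma_y$ and $\tau_y$. So it sends each orbit $O$ onto an orbit $\overline O$ whose size divides $|O|$, and every orbit of $\Ret(X,r)$ arises in this way. Hence
\[
w(\Ret(X,r))\leq\sum_O\Omega(|\overline O|)\leq w(X,r).
\]
Suppose that equality holds throughout. Then $x\mapsto[x]$ is injective on each orbit. Let $x,y\in X$ satisfy $\sigma_{[x]}=\sigma_{[y]}$ and $\tau_{[x]}=\tau_{[y]}$. For any $z\in X$, the elements $\sigma_x(z)$ and $\sigma_y(z)$ lie in the orbit of $z$ and have the same class, so they are equal. Thus $\sigma_x=\sigma_y$, and in the same way $\tau_x=\tau_y$. This means that $[x]=[y]$.

We have shown that $\Ret(X,r)$ equals its own retraction. Being a multipermutation solution, it has a single element. By injectivity, every orbit of $(X,r)$ then has a single element, so $(X,r)$ is trivial. This is a contradiction.
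\end{proof}

\begin{theorem}\label{thm: upper bound}
Let $(X,r)$ be a multipermutation solution of size $n$. Then
\[
\mpl(\G(X,r))=\mpl'(X,r)\leq w(X,r)\leq n/2 .
\]
In particular, $\mpl(X,r)\leq\lfloor n/2\rfloor+1$. If $(X,r)$ is indecomposable, then $\mpl(X,r)\leq\Omega(n)$.
\end{theorem}
\begin{proof}
If $(X,r)$ is trivial, then $\mpl'(X,r)=0$. Otherwise $\mpl'(X,r)=\mpl'(\Ret(X,r))+1$, and the first inequality follows by induction from \cref{lem: weight drops}. The second holds because $2\Omega(s)\leq 2^{\Omega(s)}\leq s$ for all $s\geq1$. The other statements follow from \cref{prop: CT}.
\end{proof}

\section{Solutions of maximal multipermutation level}\label{sec: maximal level}

We now show that both bounds on $\mpl(X,r)$ in \cref{thm: upper bound} are attained.

\subsection{Square-free solutions}

We have $\Omega(s)=s/2$ only for $s\in\{2,4\}$. So we look for a solution with orbits of size $4$ in which each retraction halves just one orbit. Our building block comes from the irretractable square-free solutions of Vendramin \cite{Ven16} and of Bachiller, Ced\'o, Jespers and Okni\'nski \cite{BCJO17}, in which blocks act on each other in a way that prevents any retraction. We arrange the blocks along a path instead, so that retraction starts at one end and travels to the other.

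\begin{definition}
Let $k\geq2$ and $X_k=\{1,\dots,k\}\times\F_2\times\F_2$. For $x=(i,a,b)\in X_k$ and $1\leq j\leq k$, put
\[
t_j(x)=[j=i-1]\,b+[i=1\text{ and }j=k]\in\F_2,
\]
and define
\[
x\cdot(j,c,d)=\bigl(j,\ c+t_j(x),\ d+[i=j](a+c)\bigr).
\]
We call $\{i\}\times\F_2\times\F_2$ the \emph{$i$-th block}.
\end{definition}

\begin{lemma}
$X_k$ is a square-free cycle set.
\end{lemma}
\begin{proof}
The left multiplications are bijective, since $c$ and then $d$ can be recovered from $x\cdot(j,c,d)$. Let $x=(i,a,b)$, $y=(i',a',b')$ and $z=(j,c,d)$. Since $k\geq2$, we have $t_i(x)=0$, and so $x\cdot x=x$. Next,
\[
x\cdot y=\bigl(i',\ a'+t_{i'}(x),\ b'+[i=i'](a+a')\bigr).
\]
Therefore $(x\cdot y)\cdot(x\cdot z)$ lies in the $j$-th block, and its second entry is
\[
c+t_j(x)+t_j(y)+[i=i'=j+1](a+a').
\]
Its third entry is
\[
d+[i=j](a+c)+[i'=j]\bigl(a'+t_{i'}(x)+c+t_j(x)\bigr)=d+[i=j](a+c)+[i'=j](a'+c).
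\]
Both expressions are symmetric in $x$ and $y$, which proves \eqref{eq: cycle set}.
\end{proof}

For an element $(i,a,b)$, we call $b$ its \emph{coordinate $2i-1$} and $a$ its \emph{coordinate $2i$}. The next result says that the retractions erase the coordinates $1,2,\dots,2k$ one at a time.

\begin{proposition}\label{prop: cascade}
Let $s\geq0$, and let $x,y\in X_k$ lie in the same block. Then $x\equiv_s y$ if and only if $x$ and $y$ agree in each of their coordinates with number greater than $s$. Consequently, $\mpl(X_k)=2k+1$.
\end{proposition}
\begin{proof}
We use induction on $s$, the case $s=0$ being clear. Let $x=(i,a,b)$ and $y=(i,a',b')$. For $z\in X_k$, the elements $x\cdot z$ and $y\cdot z$ lie in the block of $z$, and they compare as follows.
\begin{itemize}
    \item If $z$ is in the $i$-th block, they differ by $a+a'$ in coordinate $2i-1$ and agree in the other coordinate.
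    \item If $i\geq2$ and $z$ is in the $(i-1)$-th block, they differ by $b+b'$ in coordinate $2i-2$ and agree in the other coordinate.
    \item Otherwise they are equal.
\end{itemize}
By \eqref{eq: recursion} and the induction hypothesis, $x\equiv_{s+1}y$ holds if and only if
\[
(a=a'\text{ or }2i-1\leq s)\qquad\text{and}\qquad(b=b'\text{ or }2i-2\leq s).
\]
This is the statement for $s+1$.

In particular, $x\cdot z\equiv_{2k}z$ for all $x,z\in X_k$. On the other hand, if $x$ is in the first block and $z$ is in the $k$-th block, then $x\cdot z$ and $z$ differ in coordinate $2k$. So $\Ret^s(X_k)$ is not trivial for $s<2k$. Hence $\mpl'(X_k)=2k$, and \cref{prop: CT}(3) gives $\mpl(X_k)=2k+1$.
\end{proof}

Size $4$ is exceptional and has to be treated separately.

\begin{lemma}\label{lem: size four}
There is an involutive solution of size $4$ and multipermutation level $3$, but no square-free involutive one.
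\end{lemma}
\begin{proof}
On $\{1,2,3,4\}$, take $\sigma_1=(1\;2)$, $\sigma_2=(1\;2)(3\;4)$ and $\sigma_3=\sigma_4=\id$. For $\{x,y\}=\{1,2\}$ and for $\{x,y\}=\{3,4\}$, both sides of \eqref{eq: cycle set} equal $z$. For $x\in\{1,2\}$ and $y\in\{3,4\}$, both sides equal $x\cdot z$. So this is a cycle set. The first retraction identifies $3$ with $4$, the second identifies $1$ with $2$, and the third leaves a single point.

Now let $X$ be a square-free cycle set of size $4$ and level $3$. By \cref{prop: CT}, $X$ is decomposable and $\mpl'(X)=2$. By \cref{thm: upper bound} we get $w(X)=2$, so there are two orbits $\{x,x'\}$ and $\{y,y'\}$. Each element fixes itself, so it acts trivially on its own orbit. After renaming, we may therefore assume that $x\cdot y=y'$. For $z\in\{x,x'\}$, equation \eqref{eq: cycle set} now reads $y'\cdot z=y\cdot z$. Hence $\sigma_y=\sigma_{y'}$, and by symmetry $\sigma_x=\sigma_{x'}$. Then $\Ret(X)$ is trivial, a contradiction.
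\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{thm: main}
Let $n\geq3$. The largest multipermutation level of a multipermutation solution of size $n$ is $\lfloor n/2\rfloor+1$. It is attained by an involutive solution, which can be chosen square-free if $n\neq4$. Moreover,
\[
N_1=2,\qquad N_2=3,\qquad N_3=5,\qquad N_m=2m-2\quad\text{for all }m\geq4.
\]
\end{theorem}
\begin{proof}
The upper bound is \cref{thm: upper bound}, and the case $n=4$ is \cref{lem: size four}. For $k\geq2$, \cref{prop: cascade} provides the following square-free cycle sets. Their sizes are bounded by counting the classes of $\equiv_s$ in each block.
\[
\begin{array}{l|cccc}
 & X_k & \Ret(X_k) & \Ret^2(X_2) & \Ret^3(X_2)\\ \hline
\text{level} & 2k+1 & 2k & 3 & 2\\
\text{size at most} & 4k & 4k-2 & 5 & 3
\end{array}
\]
Thus for $n=3$ and for all $n\geq5$, there is a square-free cycle set $X$ of level $\lfloor n/2\rfloor+1$ and size at most $n$.

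To increase the size by one, adjoin a point $\infty$ and put $\infty\cdot z=z$ and $z\cdot\infty=\infty$ for all $z$. The result is a square-free cycle set. By \eqref{eq: recursion}, its relations $\equiv_s$ restrict to those of $X$. So it has the same value of $\mpl'$ as $X$, and hence the same level by \cref{prop: CT}(3). This proves the first two statements.

For $m\geq4$, \cref{thm: upper bound} gives $N_m\geq2m-2$, and the table gives equality. The trivial solution of size $2$ shows that $N_1=2$. Each retraction of a multipermutation solution with more than one element lowers the size, so $N_2\geq3$ and $N_3\geq4$. Finally, $N_3\neq4$ by \cref{lem: size four}, and the table gives $N_2=3$ and $N_3=5$.
\end{proof}

\begin{remark}
The group $\G(X_k)$ acts on each block by maps $(c,d)\mapsto(c+\alpha,d+\beta c+\gamma)$, and these maps form a dihedral group of order $8$. So the extremal solutions have permutation groups of nilpotency class at most $2$ and exponent at most $4$.
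\end{remark}

\subsection{Indecomposable solutions}

As in \cite{CT}, a finite solution of level $l$ has \emph{type} $(m_1,\dots,m_l)$ if $m_i=|\Ret^{i-1}(X,r)|/|\Ret^i(X,r)|$ for all $i$. It is shown in \cite[Section 7]{CT} that an indecomposable involutive solution with abelian permutation group satisfies $m_{i+1}\mid m_i$. For general permutation groups there is no such constraint. The extension used below is a variant of the doubling construction of \cite{LV17}.

\begin{theorem}
Every finite sequence of integers greater than $1$ is the type of an indecomposable involutive solution. In particular, the largest multipermutation level of an indecomposable multipermutation solution of size $n$ is $\Omega(n)$.
\end{theorem}
\begin{proof}
Let $Y$ be a finite indecomposable cycle set and let $m\geq2$. By induction and \cref{thm: upper bound}, it suffices to find an indecomposable cycle set $X$ of size $m|Y|$ with $\Ret(X)\cong Y$. On $X=Y\times\Z/m$ define
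\[
(y,a)\cdot(z,b)=(y\cdot z,\ b+[y=z]).
\]
The identity \eqref{eq: cycle set} holds because $[x=z]+[x\cdot y=x\cdot z]=[x=z]+[y=z]$ is symmetric in $x,y\in Y$. The left multiplication by $(y,a)$ depends only on $y$. It also determines $y$, since it changes the second entry exactly on $\{y\}\times\Z/m$. Hence $\Ret(X)\cong Y$.

Let $O$ be an orbit of $X$. Translations of the second entry commute with all left multiplications, so they permute the orbits. Let $g\Z/m\Z$, with $g\mid m$, be the stabiliser of $O$. As $Y$ is indecomposable, $O$ meets each set $\{z\}\times\Z/m$, and it does so in a single coset $c(z)\in\Z/g$. The invariance of $O$ gives $c(y\cdot z)=c(z)+[y=z]$. Fixing $y$ and summing over $z\in Y$, we find that $0=1$ in $\Z/g$. So $g=1$ and $O=X$.
\end{proof}

\section{Nil braces that are not right nilpotent}\label{sec: nil}

A brace $A$ is \emph{right nil} if for each $a\in A$ the sequence $a$, $a*a$, $(a*a)*a,\dots$ reaches $0$. It is \emph{strongly nil} if for each $a\in A$, all $*$-products of sufficiently many copies of $a$ vanish, however they are bracketed.

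In $X_k$, a difference in one coordinate is passed on to the preceding coordinate. In this section we build braces in which right multiplication moves elements back and forth between two vector spaces in a similar way. Constructions of this kind, based on a quadratic map, go back to Heged\H{u}s \cite{Heg00} and were developed by Catino, Colazzo and Stefanelli \cite{CCS16} and by Bachiller \cite{Bac18}. The use of exterior algebras to separate nil conditions from nilpotency is classical for groups and Lie algebras.

Let $E$, $U$ and $S$ be vector spaces over $\F_p$. Suppose we are given bilinear maps $S\times E\to U$ and $U\times E\to S$, both written as juxtaposition, such that
\begin{equation}\label{eq: alternating}
(se)e=0\qquad\text{for all }s\in S\text{ and }e\in E.
\end{equation}
Put $M=U\oplus S$ and $A=E\oplus U\oplus S$, so that $M\subseteq A$. For $a=(e,u,s)$ and $a'=(e',u',s')$, define $\chi(a)=s-ue\in S$ and
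\[
\lambda_a(a')=\bigl(e',\ u'+\chi(a)e',\ s'+ue'+(u'+\chi(a)e')e\bigr).
\]

\begin{lemma}
The map $\lambda$ makes $A$ into a brace with $A^4=0$.
\end{lemma}
\begin{proof}
Each $\lambda_a$ is linear and unitriangular with respect to $A\supseteq M\supseteq S$. So it is an automorphism of $(A,+)$, and $A^4=0$ will follow once \eqref{eq: brace} is proved.

Write $\chi=\chi(a)$, $\chi'=\chi(a')$ and $v=u'+\chi e'$. Then
\[
b:=a+\lambda_a(a')=(e+e',\ u+v,\ s+s'+ue'+ve).
\]
By \eqref{eq: alternating} we have $ve'=u'e'$, and so $\chi(b)=s+s'-ue-ve'=\chi+\chi'$.

Let $a''=(e'',u'',s'')$ and $v''=u''+(\chi+\chi')e''$. Both $\lambda_b(a'')$ and $\lambda_a\lambda_{a'}(a'')$ have first entry $e''$ and second entry $v''$. Their third entries are, respectively,
\[
s''+(u+v)e''+v''(e+e')\qquad\text{and}\qquad s''+u'e''+(u''+\chi'e'')e'+ue''+v''e .
\]
The difference is $(\chi e')e''+(\chi e'')e'$, which vanishes by linearising \eqref{eq: alternating}.
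\end{proof}

In this brace,
\begin{equation}\label{eq: star}
a*a'=\bigl(0,\ \chi(a)e',\ ue'+u'e+(\chi(a)e')e\bigr).
\end{equation}
For a subspace $E_0\subseteq E$, let $ME_0^j$ be the span of all elements $(\cdots(me_1)\cdots)e_j$ with $m\in M$ and $e_1,\dots,e_j\in E_0$.

\begin{lemma}\label{lem: properties}
Let $A$ be as above.
\begin{enumerate}
    \item Suppose that $mE\neq0$ for all non-zero $m\in M$, and that $Ue\neq0$ for all non-zero $e\in E$. Then $\Soc(A)=0$.
    \item Suppose that $ME_0^h=0$ for a subspace $E_0\subseteq E$. Then $A_0=E_0\oplus M$ is an annihilator nilpotent subbrace of $A$, and every $*$-product of more than $2^h$ elements of $A_0$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a=(e,u,s)\in\Soc(A)$. Taking $a'=(0,u',0)$ in \eqref{eq: star} gives $Ue=0$, so $e=0$ and $\chi(a)=s$. Taking $a'=(e',0,0)$ then gives $sE=uE=0$. Hence $a=0$, which proves (1).

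For (2), note that $A_0$ is the brace constructed from $E_0$, $U$ and $S$, so it is a subbrace. The spaces $M_j=ME_0^j$ form a descending chain, and $M_j=(M_j\cap U)\oplus(M_j\cap S)$. By \eqref{eq: star} we have $A_0*A_0\subseteq M_0$. For $m=(0,u,s)\in M_j$ and $a\in A_0$ with first entry $e$, we get
\[
a*m=(0,0,ue)\in M_{j+1}\qquad\text{and}\qquad m*a=(0,se,ue)\in M_{j+1}.
\]
Hence $A_0^{(h+2)}\subseteq M_h=0$, and $A_0$ is left nilpotent because $A$ is. It also follows that a product whose bracketing tree has depth $t\geq1$ lies in $M_{t-1}$. A product with more than $2^h$ factors has depth at least $h+1$, so it is zero.
\end{proof}

We now choose $M$ so that small subspaces of $E$ act nilpotently, while $E$ itself annihilates no non-zero element.

\begin{theorem}\label{thm: nil}
Let $p$ be a prime and $k\geq1$. There is a non-zero finite brace $A$ with elementary abelian additive $p$-group such that
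\begin{enumerate}
    \item $\Soc(A)=0$, so $A$ is not right nilpotent;
    \item every subbrace generated by $k$ elements is annihilator nilpotent;
    \item $A$ is strongly nil, and in particular right nil.
\end{enumerate}
For $k=1$ one can take $|A|=p^5$.
\end{theorem}
\begin{proof}
Let $E$ have even dimension $l>k$, and fix an isomorphism $\Lambda^lE\cong\F_p=\Lambda^0E$. Let $S$ be the sum of the spaces $\Lambda^jE$ with $0\leq j<l$ and $j$ even, and let $U$ be the corresponding sum with $j$ odd. For $m\in\Lambda^jE$ and $e\in E$, put $me=m\wedge e$, where a result of degree $l$ is regarded as an element of $\Lambda^0E$. Elements of $S$ have degree at most $l-2$, so \eqref{eq: alternating} follows from $e\wedge e=0$. Let $A$ be the resulting brace. For $l=2$ it has dimension $5$.

A non-zero element of $\Lambda^jE$ with $j<l$ has a non-zero product with some vector. Also, a non-zero vector has a non-zero product with some element of $\Lambda^{l-1}E\subseteq U$. So (1) follows from \cref{lem: properties}(1).

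Any $k$ elements of $A$ lie in $E_0\oplus M$ for a subspace $E_0$ of dimension at most $k$. We claim that $ME_0^{2k+1}=0$. Multiply $m\in\Lambda^jE$ successively by $2k+1$ vectors of $E_0$, and recall that the exterior product of any $k+1$ of them vanishes. If $l-j\geq k+1$, the result is zero after the first $k+1$ steps. Otherwise we reach an element of $\Lambda^0E$ after $l-j\leq k$ steps. The next $k+1\leq l$ steps are exterior multiplications, and they give zero. This proves the claim, and (2) and (3) follow from \cref{lem: properties}(2).
\end{proof}

\begin{corollary}
A finite right nil brace need not be right nilpotent, and a finite strongly nil brace need not be strongly nilpotent. Moreover, there is no $k$ such that the multipermutation property of every finite brace can be tested on its $k$-generated subbraces.
\end{corollary}

By a theorem of Levitzki, a finitely generated nil ring of bounded index is nilpotent. The next example shows that this also fails for braces.

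\begin{example}
Let $E=\F_p^2$, $S=\F_p[t]$ and $U=S\otimes E$, with $se=s\otimes e$ and $(s\otimes e)e'=\det(e,e')\,ts$. Then \eqref{eq: alternating} holds, and $ME_0^3=0$ for every line $E_0$. So every $*$-product of nine copies of an element of $A$ is zero, while $\Soc(A)=0$ by \cref{lem: properties}(1). Since $m*(e,0,0)=me$ for $m\in M$, the infinite brace $A$ is generated by $1\in S$ together with a basis of $E$.
\end{example}

\section{The Dehornoy class}\label{sec: class}

In this section $(X,r)$ is an involutive solution of size $n$, and $\G=\G(X,r)$. By \cite{LRV24}, the \emph{Dehornoy class} $d$ of $(X,r)$ is the least common multiple of the additive orders of the elements $\sigma_x\in\G$. Thus $d$ is the exponent of $(\G,+)$, and we take this as its definition. Let $D(n)$ be the largest class that occurs in size $n$.

We first compare additive and multiplicative orders. The argument for the next lemma is implicit in \cite{LRV24,Fei24}.

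\begin{lemma}\label{lem: orders}
For each $x\in X$ there are a positive integer $o\leq n$ and an element $g\in\G$ such that the additive order of $\sigma_x$ divides $o$ times the multiplicative order of $g$. In particular, every prime power dividing $d$ is at most $n^2$.
\end{lemma}
\begin{proof}
Let $b=\sigma_x$, and let $x_i$ be the preimage of $x$ under the permutation $ib\in\G$. Then
\[
(i+1)b=(ib)\circ\lambda_{ib}^{-1}(b)=(ib)\circ\sigma_{x_i},
\]
so $x_{i+1}=x_i\cdot x_i$. The sequence $(x_i)$ is periodic, and each term determines the next. Hence $x_o=x$ for some $1\leq o\leq n$. The element $g=ob$ fixes $x$, so $\lambda_g(g)=g$. Therefore the $j$-th multiplicative power of $g$ is $jg=job$, which proves the first statement. The second follows because a prime power dividing the order of a permutation of $X$ is at most $n$.
\end{proof}

\begin{lemma}\label{lem: large primes}
If $p$ is an odd prime with $p^2>n$, then $p^2$ does not divide $d$.
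\end{lemma}
\begin{proof}
The Sylow $p$-subgroup $P$ of $(\G,+)$ is invariant under all $\lambda_g$, so it is a subbrace. The orbits of the $p$-group $(P,\circ)$ on $X$ have size at most $p$, so this group is elementary abelian. Thus $(P,+,*)$ is a commutative nilpotent ring.

Let $c$ be the largest divisor of $|\G|$ prime to $p$. The elements $u=c\sigma_x$, with $x\in X$, generate $(P,+)$. For $v\in P$ we have $u+v*u=c\sigma_{v(x)}$, so the ideal $P*u$ has at most $p$ elements. It is therefore annihilated by $p$ and by $P$. Taking powers in the ring, we get $pu^2=0$ and $u^3=0$. As $(P,\circ)$ has exponent dividing $p$, and $p$ is odd,
\[
0=\sum_{i=1}^p\binom piu^i=pu .
\]
Hence $pP=0$.
\end{proof}

We recall some facts about a transitive solvable permutation group $G$ of degree $s$. A maximal chain of block systems yields primitive solvable groups $H_1,\dots,H_t$, the \emph{components} of $G$, whose degrees have product $s$. The group $G$ has a normal series whose $i$-th factor embeds in a direct power of $H_i$. Each component has prime power degree $\ell^f$ and embeds in $\AGL_f(\ell)$. By the theorem of P\'alfy and Wolf \cite{Pal82,Wol82}, a primitive solvable group of degree $m$ has order at most $m^{13/4}$. Hence
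\begin{equation}\label{eq: exponent}
\exp(G)\leq|H_1|\cdots|H_t|\leq s^{13/4}.
\end{equation}

\begin{proposition}
An indecomposable involutive solution of size $n$ has Dehornoy class at most $n^{17/4}$.
\end{proposition}
\begin{proof}
The $\sigma_x$ form a single orbit under the additive automorphisms $\lambda_g$, so each of them has additive order $d$. Now apply \cref{lem: orders} and \eqref{eq: exponent}.
\end{proof}

For arbitrary solutions we use three classical estimates.
\begin{itemize}
    \item Chebyshev's bound: there are $O(z/\log z)$ primes up to $z$.
    \item Landau's theorem \cite{Lan03}: the largest order $L(n)$ of a permutation of $n$ points satisfies $\log L(n)\sim\sqrt{n\log n}$.
    \item Brun's sieve bound \cite{HR74}: for fixed $j\geq1$, there are $O(z/\log^2z)$ primes $q\leq z$ such that $jq+1$ is prime.
\end{itemize}

\begin{theorem}\label{thm: class}
We have $\log D(n)\sim\sqrt{n\log n}$ as $n\to\infty$.
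\end{theorem}
\begin{proof}
If all $\sigma_x$ are equal to one permutation $\sigma$, then the two operations of $\G$ coincide, and $d$ is the order of $\sigma$. So $D(n)\geq L(n)$, which gives the lower bound.

For the upper bound, let $n\geq4$ and $y=\sqrt{n\log n}$, and fix $K>1$. All the estimates below are uniform in the solution. Let $Q$ be the set of primes greater than $\sqrt n$ that divide $|\G|$. By \cref{lem: orders} and Chebyshev's bound, the primes up to $\sqrt n$ contribute $O(\sqrt n)$ to $\log d$. So \cref{lem: large primes} gives
\[
\log d\leq O(\sqrt n)+\sum_{q\in Q}\log q .
\]
For each $q\in Q$, choose an orbit $O$ and a component $H$ of the group induced by $\G$ on $O$ such that $q$ divides $|H|$. Let $\ell^f$ be the degree of $H$. If $f=1$, then $q$ divides $\ell(\ell-1)$. So each $q$ falls under one of the following four cases, and we bound the contribution of each case to the sum.

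\emph{Case 1: $|O|>Ky$.} There are at most $n/(Ky)$ such orbits. By \eqref{eq: exponent}, each contributes at most $\frac{13}{4}\log n$. The total is at most $13y/(4K)$.

\emph{Case 2: $|O|\leq Ky$ and $f\geq2$.} There are $O(\sqrt{Ky})$ possibilities for $\ell^f$. For each of them, $q$ divides $|\AGL_f(\ell)|$, whose logarithm is $O(\log^2n)$. The total is $o(y)$.

\emph{Case 3: $|O|\leq Ky$, $f=1$ and $q\mid\ell-1$.} The primes $q\leq y/K$ contribute $O(y/K)$ by Chebyshev's bound, with an absolute implied constant. Each of the other primes satisfies $q\leq Ky$, and $\ell=jq+1$ is prime for some $j\leq K^2$. By Brun's bound, they contribute $o(y)$.

\emph{Case 4: $f=1$ and $q=\ell$.} An orbit has at most one component of degree greater than $\sqrt n$. So distinct primes in this case belong to distinct orbits, and their sum is at most $n$. Their product is then the order of a permutation of $n$ points. The total is at most $\log L(n)=(1+o(1))y$.

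Altogether, $\limsup_{n\to\infty}\log D(n)/y\leq1+C/K$ for an absolute constant $C$. Since $K$ is arbitrary, the theorem follows.
\end{proof}

\begin{corollary}
Let $a_n$ be the largest product of the parts of a partition of $n$ into distinct parts. Then $D(n)<a_n$ for all sufficiently large $n$. Thus the bound conjectured in \cite{Fei24} holds for large $n$, but it is attained for only finitely many $n$.
\end{corollary}
\begin{proof}
Let $j$ be maximal with $1+2+\dots+j\leq n$. Adding the remainder to the last part shows that $a_n\geq j!$. Since $j\sim\sqrt{2n}$, we have $\log j!\sim\sqrt{n/2}\,\log n$, and this grows faster than $\sqrt{n\log n}$.
\end{proof}

\end{document}
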